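\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\var}{\mathrm{var}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\obs}{\mathrm{obs}}

\begin{document}
\title{\bf Edge-level causal inference under cascading interference: minimax rates and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider experiments in which edge-level outcomes arise from multi-round sharing, so that one outcome may depend on the treatment of every user. The network is unknown and the sharing rates are heterogeneous, with reproduction number at most $\lambda<1$. We give an exactly unbiased, tuning-free estimator of the global treatment effect and determine the minimax error over all designs and estimators, up to constants. For $n$ users it is $n^{-1/2}$ if $\lambda<1/2$, $(\log n/n)^{1/2}$ if $\lambda=1/2$, and $n^{-\log(1/\lambda)/\log(2/\lambda)}$ if $\lambda>1/2$. When the rates depend only on the sender, the receiver and their treatments, the threshold can be raised by splicing cascades together at active users. On diffuse networks, two organic views per user then give the root-$n$ rate for every $\lambda<1$. On arbitrary networks, the threshold tends to $1/\sqrt2$ as activity grows. In this model, one unbiased estimator computed from organic and edge-level counts attains all of these upper bounds. In each root-$n$ regime we prove asymptotic normality and construct conservative confidence intervals that remain valid when the effect is nonzero.
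\end{abstract}

\section{Introduction}

Platforms run A/B tests to predict what would happen if a feature were launched to everyone. For sharing features, the prediction is difficult because the treatment of one user changes what other users see. Platforms do, however, record who shared with whom. These edge-level outcomes allow unbiased estimation of the global effect under \emph{dyadic interference}, in which the outcome on an edge depends only on the treatments of its two endpoints \citep{deng,li}. \citet{yu} develop inference and covariate adjustment under this assumption, and name inference under higher-order interference as an open problem.

Dyadic interference fails once shared content can be shared again. The traffic from $i$ to $j$ then depends on what $i$ received, and hence on treatments arbitrarily far upstream. \citet{cheng} model such cascades by a multivariate Hawkes process and propose an estimator of the global effect. They prove consistency when all users and contents have the same resharing rate, and asymptotic normality when the treatment has no effect. This leaves open whether the global effect can be estimated without homogeneity, how accurately, and with what confidence statements.

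\textbf{Our contributions:} We answer these questions in a model that contains theirs. First, we show that weighting each view by the assignment probability of its lineage gives an unbiased estimator, and we prove a lower bound that matches its error up to a constant for every reproduction number $\lambda<1$. Root-$n$ estimation is possible exactly when $\lambda<1/2$, and no design improves on the rate of the balanced Bernoulli experiment. Second, below the threshold we obtain confidence intervals without knowledge of the network. Third, for rates that do not depend on the content or origin of a view, we construct a spliced estimator that passes the threshold. On diffuse networks, the sharp threshold $1/2$ applies only to a reproduction number that discounts active users. On arbitrary networks with highly active users, the limiting threshold is $1/\sqrt2$. Finally, in this setting the organic and edge-level counts are sufficient, so lineages need not be recorded.

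\textbf{Related literature:} Corrections for repeated sharing under a common rate also appear in \citet{saint} and \citet{jeunen}. \citet{leung} allows interference that decays with distance in a known graph, and \citet{kandiros} study minimax risk under neighborhood interference in a known graph. Here the graph is unknown, and the number of users who can affect an outcome is unbounded.

Several of our ideas have counterparts in off-policy evaluation. Weighting along trajectories is due to \citet{precup}. \citet{kallus} show how discounting competes with the growth of the weights, and \citet{hu} derive polynomial minimax rates for truncated weights under partial observability. Recombining pieces of trajectories is studied by \citet{fonteneau}. In those settings, actions are randomized at each visit to a state. In ours, a user keeps one treatment throughout, all cascades share the same $n$ assignments, and each user has only a bounded expected number of views. Our variance bound is an Efron--Stein jackknife, as in \citet{park}, with the affected outcomes read from the log.

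Section~\ref{sec:frame} sets up the model, Section~\ref{sec:est} gives the minimax rate, and Section~\ref{sec:inf} treats inference. Section~\ref{sec:splice} develops splicing, and Section~\ref{sec:disc} discusses limitations. The Supplementary Material contains the proofs.

\section{Framework and notation}\label{sec:frame}

\subsection{Cascades and the causal estimand}

There are $n$ users with treatments $\bm z\in\{0,1\}^n$. A \emph{view} belongs to a user and has a \emph{type} in a finite set, which may grow with $n$. The type can record the content and how it reached the user.

User $i$ has $M_{it}(z_i)$ \emph{organic} views of type $t$, which form generation $0$. These counts are independent. Each is a fixed nonnegative integer plus a Poisson variable, either of which may be zero, and has mean $\mu_{it}(z_i)$. Every view of type $t$ at user $i$ independently produces a Poisson number of children of type $t'$ at each user $j\ne i$, with mean $w_{it,jt'}(z_i,z_j)$. We assume that the total number of views is almost surely finite for every $\bm z$. The parameters are fixed and unknown, and we call a choice of them a \emph{model}.

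The edge-level outcome $Y_{i\to j}(\bm z)$ is the number of views of $j$ whose parent belongs to $i$. The estimand is the global treatment effect
\[
\tau=\theta(1)-\theta(0),\qquad \theta(a)=\frac1n\sum_{i\ne j}E\,Y_{i\to j}(a,\ldots,a).
\]
We observe the assignment $\bm Z$ and the \emph{log}, which is the forest of views with their parents. A \emph{design} is any distribution of $\bm Z$ fixed before the experiment. Unless stated otherwise, the $Z_i$ are independent Bernoulli$(r)$ variables with $0<r<1$. Put $r_1=r$, $r_0=1-r$ and $p=\min(r_0,r_1)$. The users with $Z_i=a$ form \emph{arm} $a$.

\begin{assumption}\label{a1}
There are constants $\lambda\in(0,1)$ and $B,b\ge1$ such that, under global treatment and under global control, for every $l\ge0$:
(i) each view has at most $B\lambda^l$ expected descendants $l$ generations later;
(ii) each user has at most $b\lambda^l$ expected views in generation $l$.
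\end{assumption}

Part (i) bounds the reproduction number, and the factor $B$ allows individual users to be supercritical. Part (ii) prevents traffic from concentrating on a few users. Degrees are unrestricted. Below, $C$ and $c$ are positive constants that depend only on $r$ and the constants in the stated hypotheses.

\subsection{Comparison with dyadic and homogeneous settings}

If only organic views have children, dyadic interference holds, and $\tau$ is the expected total effect of \citet{yu}. If the type records the content and whether the view is organic, the counts are Poisson, and treatment acts only on the sender's rates, we obtain the cluster representation of the model of \citet{cheng}. Parts (1) and (2) of their Assumption 1 imply Assumption~\ref{a1} with $\lambda$ equal to their constant $\bar c$.

In each arm, their estimator divides the mean number of first-generation shares by $1-\hat q$, where $\hat q$ is the number of children per non-organic view. It can be inconsistent without homogeneity.

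\begin{example}
Split the users into three equal groups. Only the first has organic views, with mean one per user. Control users do not share. Each view of a treated user in the first or second group has $\lambda$ expected children, spread evenly over the next group. Then $\tau=(\lambda+\lambda^2)/3$. For $r=1/2$, the treated-arm $\hat q$ converges to $2\lambda/(2+\lambda)$, so the estimator converges to $\tau+\lambda^3/\{3(2-\lambda)\}$.
\end{example}

\section{Estimation}\label{sec:est}

A \emph{walk} of length $k\ge1$ is a sequence of users $\gamma=(i_0,\ldots,i_k)$, with repeats allowed. Write $\Gamma$ for its set of users. Let $Q^{\obs}_\gamma$ count the generation-$k$ views whose lineage, from the organic view onward, passes through $i_0,\ldots,i_k$. Define
\begin{equation}\label{eq:est}
X_\gamma(a)=\frac{I(Z_i=a\text{ for all }i\in\Gamma)}{r_a^{|\Gamma|}}\,Q^{\obs}_\gamma,\qquad
X_\gamma=X_\gamma(1)-X_\gamma(0),\qquad
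\hat\tau=\frac1n\sum_\gamma X_\gamma .
\end{equation}
The sum runs over walks of all lengths, and is computed by traversing the log. When only organic views have children, $\hat\tau$ is the Horvitz--Thompson estimator of \citet{yu}. Let
\[
R_n(\lambda,p)=
\begin{cases}
n^{-1/2},&\lambda<p,\\
(\log n/n)^{1/2},&\lambda=p,\\
n^{-\log\lambda/\log(\lambda p)},&\lambda>p.
\end{cases}
\]

\begin{theorem}\label{t1}
Under Assumption~\ref{a1}, $E(\hat\tau)=\tau$ and $E|\hat\tau-\tau|\le CR_n(\lambda,p)$.
\end{theorem}

\begin{theorem}\label{t2}
Fix $\lambda,B,b$, and take suprema over the models satisfying Assumption~\ref{a1}. For all large $n$ and every estimator $\tilde\tau$ based on $\bm Z$ and the log:

(i) under the Bernoulli$(r)$ design, $\sup E|\tilde\tau-\tau|\ge cR_n(\lambda,p)$;

(ii) under every design, $\sup E|\tilde\tau-\tau|\ge cR_n(\lambda,1/2)$.
\end{theorem}

Thus $R_n(\lambda,1/2)$ is the minimax rate over designs and estimators. For example, it is about $n^{-0.34}$ at $\lambda=0.7$ and $n^{-0.13}$ at $\lambda=0.9$. The estimator $\hat\tau$ attains it with $r=1/2$ and without knowledge of $\lambda$. Part (i) shows that an unbalanced allocation lowers the threshold to $p$ and worsens the exponent above it. The lower bound needs only content-specific rates and a treatment acting on senders, as in \citet{cheng}.

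\section{Inference}\label{sec:inf}

We use two variance estimators, both computed from the log:
\[
\hat V=\frac1{n^2}\sum_{i=1}^n\Big(\sum_{\gamma:\,i\in\Gamma}X_\gamma\Big)^2,\qquad
\hat V_0=\frac1{n^2}\sum_{\gamma,\gamma':\,\Gamma\cap\Gamma'\ne\emptyset}X_\gamma X_{\gamma'}.
\]
Let $K_n=\lceil2\log n/\log(1/\lambda)\rceil$, and let $\sigma_n^2$ be the variance of the sum in \eqref{eq:est}, including the factor $1/n$, restricted to walks of length at most $K_n$. This restriction is used only in the analysis.

\begin{theorem}\label{t3}
Suppose that Assumption~\ref{a1} holds with $\lambda<p$ and that $\liminf n\sigma_n^2>0$. Then:

(i) $(\hat\tau-\tau)/\sigma_n\stackrel d\to\mathcal N(0,1)$;

(ii) $\hat V=v_n+o_p(1/n)$ for constants satisfying $\sigma_n^2\le v_n\le C/n$;

(iii) if the parameters under global treatment and global control coincide, $\hat V_0/\sigma_n^2\to1$ in probability.
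\end{theorem}

The Wald interval based on $\hat V$ therefore has at least nominal asymptotic coverage and length of order $n^{-1/2}$, for any value of $\tau$. The test of no effect based on $\hat V_0$ has asymptotically exact level.

\section{Splicing}\label{sec:splice}

\subsection{The spliced estimator}

Throughout this section there is a single type. We write $M_i(a)$ for the organic counts, $M_i=M_i(Z_i)$ for their observed values, and $\bm W_a=(w_{ij}(a,a))$ for the rates. All views of a user now have the same offspring distribution. A cascade that reaches user $i$ can therefore be continued from any organic view of $i$. Averaging over these continuations reduces the variance at every step, which changes its exponential growth rate.

A \emph{route} along $\gamma=(i_0,\ldots,i_k)$ is a sequence of views $v_1,\ldots,v_k$, with $v_l$ belonging to $i_l$, that obeys the following rules.
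\begin{itemize}
\item The parent of $v_1$ is an organic view of $i_0$.
\item For $1\le l<k$, if $i_l\notin\{i_0,\ldots,i_{l-1}\}$ and $M_{i_l}\ge1$, the parent of $v_{l+1}$ is an organic view of $i_l$. Otherwise it is $v_l$.
\end{itemize}
Put $H_i=1/\max(M_i,1)$. The weight of the route is the product of $H_{i_l}$ over those $1\le l<k$ with $i_l\notin\{i_0,\ldots,i_{l-1}\}$. Define $\hat\tau^{\spl}$, its variance estimators and its $\sigma_n$ as before, with $Q_\gamma^{\obs}$ replaced by the total weight of the routes along $\gamma$. Lemma~\ref{l:pair} in the Supplementary Material shows that $E(\hat\tau^{\spl})=\tau$.

\subsection{Properties of the spliced estimator}

We first consider diffuse networks, in which no single edge has a large rate. Let $\bm D_a$ be the diagonal matrix with entries $h_i(a)=E[1/\max\{M_i(a),1\}]$, and let $\|\cdot\|_\infty$ be the maximum absolute row sum.

\begin{assumption}\label{a2}
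For some $\eta\in(0,\lambda]$, $\|(\bm W_a\bm D_a)^l\|_\infty\le B\eta^l$ for $a=0,1$ and all $l\ge0$.
\end{assumption}

Assumption~\ref{a1} always permits $\eta=\lambda$. The number $\eta$ counts a share to a dormant user in full, and a share to a user with $m\ge1$ organic views with weight $1/m$.

\begin{theorem}\label{t4}
Consider single-type models that satisfy Assumptions~\ref{a1} and~\ref{a2} and have $\max_{i,j,a}w_{ij}(a,a)\le c_0/\log n$.

(i) If $\eta<p$ and $c_0$ is a sufficiently small constant, then $E|\hat\tau^{\spl}-\tau|\le Cn^{-1/2}$. If also $\liminf n\sigma_n^2>0$, the conclusions of Theorem~\ref{t3} hold for $\hat\tau^{\spl}$.

(ii) If $\eta>1/2$, then for every $c_0>0$ and all large $n$, every design and estimator has $\sup E|\tilde\tau-\tau|\ge cR_n(\eta,1/2)/\log n$.
\end{theorem}

If every user has at least two organic views, or a Poisson number with mean at least three, then $h_i(a)\le1/2$ and we may take $\eta=\lambda/2$. A balanced experiment on a diffuse network then gives root-$n$ inference for \emph{every} $\lambda<1$, with arbitrary heterogeneity and a bounded expected number of views per user.

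Without diffuseness, activity still helps, but only up to a second threshold.

\begin{theorem}\label{t5}
Consider single-type models that satisfy Assumption~\ref{a1} and have $M_i(a)\ge T$ for all $i,a$, where $T$ is a positive integer.

(i) If $\lambda^2+B\lambda/\{T(1-\lambda)\}<p$, then $E|\hat\tau^{\spl}-\tau|\le Cn^{-1/2}$. If also $\liminf n\sigma_n^2>0$, the conclusions of Theorem~\ref{t3} hold for $\hat\tau^{\spl}$.

(ii) If $\lambda^2\ge p$ and $\epsilon>0$, then $E|\hat\tau^{\spl}-\tau|\le Cn^{\epsilon-\log\lambda/\log p}$ whenever $T\ge T_0(\epsilon,\lambda,B,p)$.

(iii) If $\lambda>1/\sqrt2$ and $b\ge2T$, then for all large $n$, every design and estimator has
\[
\sup E|\tilde\tau-\tau|\ge c\,n^{-\log(1/\lambda)/\log2}(\log n)^{-3/2}.
\]
\end{theorem}

With $r=1/2$, the bounds match as $T\to\infty$. The threshold tends to $1/\sqrt2$, and the minimax exponent above it tends to $\log(1/\lambda)/\log2$.

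\subsection{Edge-level counts suffice}

Let $\mathcal D$ consist of $\bm Z$, the organic counts $M_i$ and the observed edge-level outcomes $Y^{\obs}_{i\to j}$.

\begin{theorem}\label{t6}
In a single-type model satisfying Assumption~\ref{a1}, the conditional distribution of the log given $\mathcal D$ is free of the parameters, and
\[
\hat\tau^{\edge}:=E(\hat\tau\mid\mathcal D)=E(\hat\tau^{\spl}\mid\mathcal D).
\]
Hence $\hat\tau^{\edge}$ is unbiased and satisfies all the upper bounds on mean absolute error in Theorems~\ref{t1}, \ref{t4} and~\ref{t5}.
\end{theorem}

To simulate a log given $\mathcal D$, give each of the $Y^{\obs}_{i\to j}$ views on edge $i\to j$ a parent chosen uniformly among the views of $i$, conditionally on creating no cycle. The algorithm of \citet{wilson} does this exactly. The simulated log has the same joint distribution with $\mathcal D$ as the true one, so the confidence intervals above can also be computed from $\mathcal D$.

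\section{Discussion}\label{sec:disc}

The lower bounds use treatments that change sharing rates substantially, and better rates may be possible when effects are known to be small. For a fixed activity level $T$ on arbitrary networks, we have bounded the threshold but not determined it. Splicing requires organic views to be representative of shared ones, whereas the results of Sections~\ref{sec:est} and~\ref{sec:inf} do not. Finally, our model counts every view. Outcomes that saturate, such as the number of users reached, require a different analysis.

\appendix
\section*{Supplementary Material}

\section{Preliminaries}\label{s:pre}

\textbf{Potential forests.} Generate, independently of each other and of $\bm Z$, one forest under global treatment and one under global control. In forest $a$, delete the views of users outside arm $a$, together with their descendants. Jointly with $\bm Z$, what remains has the distribution of the parts of the log whose lineages stay within one arm. Both estimators use only these parts. We may therefore replace $Q^{\obs}_\gamma$ in $X_\gamma(a)$ by its value $Q_\gamma(a)$ in forest $a$.

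Let $\xi_i$ consist of $Z_i$ and the trees rooted at the organic views of $i$ in both forests. The $\xi_i$ are independent, and $X_\gamma$ is a function of $(\xi_i)_{i\in\Gamma}$. When working in one arm, we omit $a$.

\textbf{A counting bound.} Take a finite rooted forest whose vertices are labelled by users and types. An \emph{embedding} is an injective map into a potential forest that preserves labels and parents and sends roots to organic views. The $q$th factorial moment of a Poisson variable is the $q$th power of its mean, and that of $M_{it}$ is at most $\mu_{it}^q$. Conditioning on successive generations gives
\begin{equation}\label{eq:forest}
E(\text{number of embeddings})\le\prod_{\text{roots}}\mu\ \prod_{\text{edges}}w .
\end{equation}
If we condition on the organic counts and prescribe distinct images for the roots, the expectation is exactly $\prod_{\text{edges}}w$.

\textbf{Reduction to second moments.} Let $T_k$ be the sum of $X_\gamma(a)$ over walks of length $k$. For both estimators, $E(T_k)$ is the expected size of generation $k$ in forest $a$. This is immediate for $\hat\tau$, and follows from Lemma~\ref{l:pair} for $\hat\tau^{\spl}$. Both estimators are therefore unbiased, and $E(T_k)\le nb\lambda^k$.

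Walks with disjoint user sets contribute independent terms, and all terms are nonnegative. Hence
\[
\mathrm{cov}(T_k,T_l)\le S_{kl}:=\sum_{\Gamma\cap\Gamma'\ne\emptyset}p^{-|\Gamma\cap\Gamma'|}E(Q_\gamma Q_{\gamma'}),
\]
where $\gamma$ has length $k$ and $\gamma'$ has length $l$. For every $K$,
\begin{equation}\label{eq:mae}
E\Big|\frac1n\sum_kT_k-\theta(a)\Big|\le\frac1n\Big\{\var\Big(\sum_{k\le K}T_k\Big)\Big\}^{1/2}+C\lambda^K .
\end{equation}
By Minkowski's inequality, the error is at most $Cn^{-1/2}$ if, in both arms,
\begin{equation}\label{eq:G}
S_{kk}\le Cn\rho^k\quad\text{for all }k\le K_n,\text{ with a constant }\rho<1 .
\end{equation}

\textbf{Lower bounds.} We use Le Cam's method in the following form. For $\sigma\in\{0,1\}$, draw a model from a prior under which $E|\tau-t_\sigma|\le s$. Let $U$ be side information that includes $\bm Z$ and has the same distribution for both values of $\sigma$. Let $\mathrm{TV}(U)$ be the total variation distance between the two conditional distributions of the log given $U$. Since $|\tilde\tau-t_0|+|\tilde\tau-t_1|\ge|t_0-t_1|$,
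\begin{equation}\label{eq:lecam}
\sup E|\tilde\tau-\tau|\ge\tfrac12|t_0-t_1|\,E\{1-\mathrm{TV}(U)\}-s .
\end{equation}
In every construction we choose an arm $a$, and senders outside arm $a$ have rate zero. Thus $\tau=\pm\theta(a)$. All rates and organic counts that we do not specify are zero.

\section{Proof of Theorem~\ref{t1}}

Let $k\le l$. Then $S_{kl}$ is at most $p^{-k-1}$ times the expected number of pairs of lineages, of lengths $k$ and $l$, that share a user.

By Assumption~\ref{a1}, the expected number of lineages of length $k$ through a given user is at most $(k+1)bB\lambda^k$. By \eqref{eq:forest}, pairs with different organic views contribute at most $Cn(k+1)(l+1)\lambda^{k+l}$. Pairs whose last common view is in generation $j\le k$ contribute at most $nb\lambda^j\cdot B\lambda^{k-j}\cdot B\lambda^{l-j}$, and these terms sum to at most $Cn\lambda^l$. Since $(k+1)(l+1)\lambda^k\le C(l-k+1)$,
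\[
S_{kl}\le Cn\,(l-k+1)\lambda^{l-k}(\lambda/p)^k,
\qquad\text{so}\qquad
\var\Big(\sum_{k\le K}T_k\Big)\le Cn\sum_{k\le K}(\lambda/p)^k .
\]
For $\lambda<p$, this proves \eqref{eq:G}. For $\lambda\ge p$, apply \eqref{eq:mae} with
\begin{equation}\label{eq:K}
K=\lfloor\log n/\log\{1/(\lambda p)\}\rfloor .
\end{equation}
With this choice, $\lambda^{2K}$ and $(\lambda/p)^K/n$ are both of order $n^{-2\log\lambda/\log(\lambda p)}$. \qed

\section{Proof of Theorem~\ref{t2}}

For part (ii), set $p=1/2$. Define $K$ by \eqref{eq:K}. Choose disjoint groups $V_0,\ldots,V_K$ of size $d=\lfloor n/(K+1)\rfloor$ uniformly at random, and read their indices modulo $K+1$. Let $f_g$ be the fraction of $V_g$ in arm $a$.

We can choose $a$ and an event $A$, determined by $\bm Z$, such that $\pr(A)\ge1/2$ and
\begin{equation}\label{eq:frac}
E\Big(\prod_{g\in G}f_g\,\Big|\,A\Big)\le p^{|G|}\quad\text{for every }G\subseteq\{0,\ldots,K\}.
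\end{equation}
For the Bernoulli design, take $r_a=p$ and let $A$ be the whole space. For a general design, some arm has at most $n/2$ users with probability at least $1/2$, and we let $A$ be that event. Given $\bm Z$, the expected product is the probability that $|G|$ users sampled without replacement all lie in arm $a$. On $A$, this is at most $2^{-|G|}$.

There are $K+1$ contents. Each user in $V_g$ has a Poisson$(1)$ number of organic views of content $g$. For $1\le l\le K$, a view of content $g$ at an arm-$a$ user in $V_{g+l-1}$ produces children with the same content at each user in $V_{g+l}$, at rate $\lambda(1-\sigma\epsilon_l)/d$. Here
\[
\epsilon_l=\frac{p^{-l}}{2(n\Sigma)^{1/2}},\qquad \Sigma=\sum_{l=1}^K(\lambda/p)^l .
\]
We have $\epsilon_l^2\le1/\{4n(\lambda p)^l\}\le1/4$, and Assumption~\ref{a1} holds with $B=b=1$. The two values of $\tau$ do not depend on the groups. They differ by
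\[
\frac{(K+1)d}{n}\sum_{l=1}^K\lambda^l\Big\{1-\prod_{m\le l}(1-\epsilon_m)\Big\}
\ge\frac12\sum_{l=1}^K\lambda^l\epsilon_l=\frac14\Big(\frac\Sigma n\Big)^{1/2}\ge cR_n(\lambda,p).
\]

Let $U$ consist of $\bm Z$ and the groups. Given $U$, the expected number of generation-$(l-1)$ views of content $g$ in arm $a$ is at most $d\lambda^{l-1}f_g\cdots f_{g+l-1}$. The offspring distribution of each such view contributes at most $\lambda\epsilon_l^2$ to the Kullback--Leibler divergence of $\sigma=1$ from $\sigma=0$. By the chain rule and \eqref{eq:frac}, the expected divergence given $A$ is at most
\[
n\sum_{l=1}^K(\lambda p)^l\epsilon_l^2=\tfrac14 .
\]
The inequalities of Pinsker and Jensen give $E\{\mathrm{TV}(U)\mid A\}\le1/2$. Now apply \eqref{eq:lecam} with $s=0$. \qed

\section{Proof of Theorem~\ref{t3}}\label{s:clt}

We prove the conclusions for either estimator, assuming Assumption~\ref{a1}, condition \eqref{eq:G} and $\liminf n\sigma_n^2>0$. For $\hat\tau$, read ``route'' as ``lineage''. Call a tuple of walks \emph{connected} if the intersection graph of their user sets is connected.

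\begin{lemma}\label{l:conn}
Fix $K$, $q$ and a partition $\mathcal Q$ of $\{1,\ldots,q\}$. Summing over connected $q$-tuples of walks of length at most $K$,
\[
\sum\ \prod_{J\in\mathcal Q}E\prod_{j\in J}|X_{\gamma_j}|\le C_{K,q}\,n .
\]
\end{lemma}

\begin{proof}
The variable $|X_\gamma|$ is at most $p^{-K-1}$ times the number of routes along $\gamma$ in the two potential forests. Use an independent copy of these forests for each block $J$. It then suffices to bound the expected number of connected $q$-tuples of routes.

The views in such a tuple, together with their parents, form a forest with at most $2qK$ vertices. Its trees can be ordered so that each one after the first shares a user with an earlier one. There are boundedly many choices for the shape of this forest, the positions of the routes in it, the arm and copy of each tree, and the vertices at which users are shared. Fix these choices and apply \eqref{eq:forest}.

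If one vertex of a tree is pinned to a given user, the sum over the remaining labels of that tree is bounded. To see this, apply Assumption~\ref{a1}(i) with $l=1$ to each vertex off the path from the root to the pinned vertex, starting with the leaves. Then apply Assumption~\ref{a1}(ii) to that path. Sum the trees from last to first. The root of the first tree has $n$ possible users.
\end{proof}

\emph{Part (i).} Let $F_K$ be the sum of $X_\gamma$ over walks of length at most $K$. A joint cumulant of $X_{\gamma_1},\ldots,X_{\gamma_q}$ vanishes unless the tuple is connected. By Lemma~\ref{l:conn} and the formula for cumulants in terms of moments, every cumulant of $F_K$ is $O(n)$ for fixed $K$.

From any subsequence, extract a further one along which $\var(F_K)/n\to s_K^2$ for every $K$, and $n\sigma_n^2\to s_\infty^2>0$. The method of moments gives $(F_K-EF_K)/\sqrt n\stackrel d\to\mathcal N(0,s_K^2)$. By \eqref{eq:G}, $\var(F_{K_n}-F_K)\le Cn\rho^K$. Letting $K\to\infty$ shows that $s_K\to s_\infty$ and $(F_{K_n}-EF_{K_n})/\sqrt n\stackrel d\to\mathcal N(0,s_\infty^2)$. Finally, $E|n\hat\tau-F_{K_n}|\le Cn\lambda^{K_n}\le C/n$.

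\emph{Parts (ii) and (iii).} Let $G_K=\sum\kappa(\Gamma,\Gamma')X_\gamma X_{\gamma'}$, summed over walks of length at most $K$. The kernel $\kappa$ is $|\Gamma\cap\Gamma'|$ for $\hat V$ and $I(\Gamma\cap\Gamma'\ne\emptyset)$ for $\hat V_0$. Only connected quadruples contribute to $\var(G_K)$. Hence $\var(G_K)=O(n)$ for fixed $K$, by Lemma~\ref{l:conn}.

Let $\bm L_k\in\mathbb R^n$ have as its $i$th entry the sum of $|X_\gamma|$ over length-$k$ walks through $i$. Overlapping walks cannot lie in different arms, so \eqref{eq:G} gives $E\|\bm L_k\|_2^2\le Cn(k+1)\rho^k$ for $k\le K_n$. Also,
\[
E\Big\|\sum_{k>K_n}\bm L_k\Big\|_1\le Cn\sum_{k>K_n}(k+1)\lambda^k\to0 .
\]
For either kernel and $K<K'\le\infty$,
\[
|G_{K'}-G_K|\le2\Big\|\sum_{k\le K'}\bm L_k\Big\|_2\,\Big\|\sum_{K<k\le K'}\bm L_k\Big\|_2 .
\]
It follows that $G_\infty-G_{K_n}=o_p(n)$, and that $E|G_{K_n}-G_K|/n\to0$ as $K\to\infty$, uniformly in $n$ with $K_n\ge K$. Therefore $G_\infty=EG_{K_n}+o_p(n)$, and $EG_{K_n}\le Cn$.

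The Efron--Stein inequality states that $\var(F)\le\sum_iE(F-F^{(i)})^2$ whenever $F$ is a square-integrable function of independent variables $\xi_1,\ldots,\xi_n$ and $F^{(i)}$ does not depend on $\xi_i$ \citep[Theorem 3.1]{blm}. Take $F=F_{K_n}$, and obtain $F^{(i)}$ by deleting the walks through $i$. For the first kernel this gives $n^2\sigma_n^2\le EG_{K_n}$, which proves (ii). Under the hypothesis of (iii), every $X_\gamma$ has mean zero. For the second kernel, we then have $EG_{K_n}=n^2\sigma_n^2$. \qed

\section{Moments of routes}

Fix an arm, and let $\bm M$ be the organic counts in its potential forest. Step $l$ of a walk goes from $i_{l-1}$ to $i_l$. It is a \emph{first departure} if $i_{l-1}\notin\{i_0,\ldots,i_{l-2}\}$. Let $w(\gamma)$ be the product of the rates of the steps.

For two routes along $\gamma$ and $\gamma'$, \emph{match} step $l$ of $\gamma$ with step $l'$ of $\gamma'$ if $v_l=v'_{l'}$. Matched steps have the same parent view, so they are of one of two kinds:
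\begin{itemize}
\item \emph{organic}: both steps are first departures from a user with $M_i\ge1$;
\item \emph{inherited}: the parent is $v_{l-1}=v'_{l'-1}$, so the preceding steps are also matched.
\end{itemize}
For a matching $\pi$, let $w(\gamma'\setminus\pi)$ be the product of the rates of the unmatched steps of $\gamma'$. Let $\mathcal U(\pi)$ be the set of users from which the first departure of $\gamma$ is matched.

\begin{lemma}\label{l:pair}
We have $E(Q_\gamma\mid\bm M)=M_{i_0}w(\gamma)$. Summing over the matchings that are possible given $\bm M$,
\begin{equation}\label{eq:pair}
E(Q_\gamma Q_{\gamma'}\mid\bm M)\le M_{i_0}M_{i'_0}\,w(\gamma)\sum_\pi w(\gamma'\setminus\pi)\prod_{i\in\mathcal U(\pi)}H_i .
\end{equation}
\end{lemma}

\begin{proof}
The views in a route are distinct. Indeed, its organic parents belong to distinct users, so $v_l=v_m$ with $l<m$ would force $v_{l-1}=v_{m-1}$, and induction gives a contradiction. In particular, $\pi$ is a partial bijection.

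Once its organic parents are chosen, a route is an embedding of disjoint paths with prescribed roots. The expected number of such embeddings is $w(\gamma)$. The number of choices of organic parents, multiplied by the weight of the route, is $M_{i_0}$. This proves the first claim.

For two routes, fix $\pi$ and the organic parents. Their union is a forest with one edge for each step of $\gamma$ and one for each unmatched step of $\gamma'$. The expected number of embeddings is $w(\gamma)w(\gamma'\setminus\pi)$. An organic match at user $i$ forces $\gamma'$ to choose the same parent as $\gamma$, which multiplies the number of choices by $H_i$. The other users in $\mathcal U(\pi)$ have $M_i=0$ and hence $H_i=1$.
\end{proof}

In the next two sections, $\gamma$ and $\gamma'$ have length $k$ and share a user. Let $l_0$ be the first index with $i'_{l_0}\in\Gamma$, and call the first $l_0$ steps of $\gamma'$ its \emph{prefix}. These steps are unmatched. We have $E(M_{i_0}M_{i'_0})\le b\mu_{i'_0}$ if $l_0\ge1$, and $E(M_{i_0}M_{i'_0})\le b^2+b$ if $l_0=0$. By Assumption~\ref{a1}(ii), this factor and the rates of the prefix, summed over the prefixes that end at a given user, contribute at most $C\lambda^{l_0}$.

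\section{Proof of Theorem~\ref{t4}}

\emph{Part (i).} By Sections~\ref{s:pre} and~\ref{s:clt}, it suffices to prove \eqref{eq:G}. Put $\delta=\max w_{ij}$. In \eqref{eq:pair}, enlarge the sum to all matchings in which each matched pair consists of first departures or directly follows another matched pair. This collection does not depend on $\bm M$. Drop the factors $H_{i_0}$ and $H_{i_0'}$ if they are present, and take expectations. Each remaining $H_i$ becomes $h_i$.

A \emph{run} is a maximal sequence of consecutive steps of $\gamma'$ matched to consecutive steps of $\gamma$. It begins with a first departure of both walks. A \emph{collision} is either a step of $\gamma$ that ends at a user already visited by $\gamma$, or an unmatched step of $\gamma'$ after the prefix that ends in $\Gamma$. The \emph{diagram} of $(\gamma,\gamma',\pi)$ records $l_0$, the set of collisions and $\pi$. It also records the index at which $\gamma$ first visits $i'_{l_0}$, and the same index for the endpoint of each collision.

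We first count the diagrams with $x$ collisions. A run begins directly after the prefix, after a collision of $\gamma'$, or after another run. In the last case, maximality implies that the previous run ended with a collision of $\gamma$. There are therefore at most $x+1$ runs. Given the rest of the diagram, $\pi$ is determined by the first and last steps of the runs within $\gamma'$, because each run starts at the first departure of $\gamma$ from the current user. For $0<t\le1$, a set of size $k$ has at most $t^{-x-1}(1+t)^k$ subsets of size at most $x+1$. Thus the number of diagrams is at most
\begin{equation}\label{eq:diag}
(k+1)^2\binom{2k}{x}(k+1)^x\,t^{-2x-2}(1+t)^{2k}.
\end{equation}

Now fix a diagram with $m$ matched steps, $x_1$ collisions of $\gamma$ and $x_2$ collisions of $\gamma'$, so that $x=x_1+x_2$. Every visit of $\gamma'$ to $\Gamma$ after index $l_0$ ends a matched step or a collision. Hence $|\Gamma\cap\Gamma'|\le1+m+x$.

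Sum over $\gamma'$ with $\gamma$ fixed. The prefix contributes at most $C\lambda^{l_0}$. Each collision has a prescribed endpoint and contributes at most $\delta$. The other unmatched steps form at most $x+1$ stretches, each starting at a prescribed user. A stretch of length $j$ contributes at most $B\lambda^j$. The total is at most $C^{x+1}\delta^{x_2}\lambda^{k-m}$.

Next sum over $\gamma$. Each collision again contributes at most $\delta$. Any other step $l$ reaches a new user, and it carries the factor $h_{i_l}$ if step $l+1$ is matched and $i_l\ne i_0'$. At least $m-x_1-2$ steps carry this factor. The collisions, the ends of the runs and the user $i_0'$ cut $\gamma$ into at most $C(x+1)$ stretches, each governed by a power of $\bm W$ or of $\bm W\bm D$. Sum these from last to first, using Assumptions~\ref{a1}(i) and~\ref{a2}. Since $\eta\le\lambda$, the total is at most $nC^{x+1}\delta^{x_1}\lambda^{k-m}\eta^m$.

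The contribution of the diagram to $S_{kk}$ is therefore at most
\[
nC^{x+1}\delta^x\lambda^{2(k-m)}(\eta/p)^m\le nC^{x+1}\delta^x\rho_0^k,
\qquad\rho_0=\max(\lambda^2,\eta/p)<1 .
\]
Combining this with \eqref{eq:diag} and summing over $x$ gives
\[
S_{kk}\le Cn(k+1)^2t^{-2}\rho_0^k(1+t)^{2k}\{1+C(k+1)\delta/t^2\}^{2k}.
\]
Choose $t$ with $\rho_0(1+t)^4<1$. Then choose $c_0$ so small that $C(K_n+1)\delta\le t^3$. This proves \eqref{eq:G}.

\emph{Part (ii).} Let $K=\lceil\log n/\log(2/\eta)\rceil$, and fix disjoint layers $V_0,\ldots,V_K$ of size $d=\lfloor n/(K+1)\rfloor$. The design may depend on these layers. Let $f_l$ be the fraction of $V_l$ in arm $a$. Since $f_l(1-f_l)\le1/4$, every assignment has an arm for which
\begin{equation}\label{eq:layers}
f_0f_1\cdots f_{K-1}\le2^{-K}.
\end{equation}
Choose $a$ so that \eqref{eq:layers} holds with probability at least $1/2$.

Give each user in $V_0$ one organic view. An arm-$a$ user in $V_{l-1}$ shares with each user in $V_l$ at rate $\eta/d$ for $l<K$, and at rate $\sigma\eta/d$ for $l=K$. For large $n$, both models satisfy the hypotheses. Their effects differ by $d\eta^K/n\ge cR_n(\eta,1/2)/\log n$.

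Couple the two logs so that they agree unless a view occurs in generation $K$. Under \eqref{eq:layers}, the expected number of such views is at most $d(\eta/2)^K\le1/2$. Apply \eqref{eq:lecam} with $U=\bm Z$ and $s=0$. \qed

\section{Proof of Theorem~\ref{t5}}

\emph{Parts (i) and (ii).} Now $H_i\le1/T$. Every first departure uses an organic parent, so an inherited match is never a first departure. We bound $p^{-|\Gamma\cap\Gamma'|}$ by one factor $1/p$ for the last user of $\gamma'$, and one for each first departure of $\gamma'$ after the prefix.

Fix $\gamma$. Cut the part of $\gamma'$ after the prefix into \emph{blocks}, separated by possibly empty stretches of unmatched steps. A block is an organic match together with the inherited matches that directly follow it. It is determined by its initial user and its length, and it contributes at most $1/(Tp)$. A stretch of length $j$, summed over its users, contributes at most $B(\lambda/p)^j$.

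Hence the total contribution of $j$ steps after the prefix is at most the coefficient of $y^j$ in $\phi(y)/\{1-\phi(y)\psi(y)\}$, where
\[
\phi(y)=\frac B{1-\lambda y/p},\qquad\psi(y)=\frac y{Tp(1-y)} .
\]
This coefficient is at most $Cy^{-j}$ for any fixed $y$ such that
\begin{equation}\label{eq:y}
0<y<\min(1,p/\lambda),\qquad\phi(y)\psi(y)=\frac{By}{T(1-y)(p-\lambda y)}<1 .
\end{equation}
There are at most $k+1$ choices for $i'_{l_0}$, and $\sum_\gamma w(\gamma)\le nB\lambda^k$. Therefore
\[
S_{kk}\le Cn(k+1)\lambda^k\sum_{l_0=0}^k\lambda^{l_0}y^{-(k-l_0)}\le Cn(k+1)(\lambda/y)^k .
\]

The hypothesis of (i) says that \eqref{eq:y} holds at $y=\lambda$. It then holds at some $y>\lambda$, which gives \eqref{eq:G} and proves (i).

In (ii), we have $p/\lambda\le\lambda$, and \eqref{eq:y} permits $y$ arbitrarily close to $p/\lambda$ when $T$ is large. Apply \eqref{eq:mae} and Minkowski's inequality with $K=\lfloor\log n/\log\{1/(\lambda y)\}\rfloor$. The error is at most $C(\log n)^{1/2}n^{-\log\lambda/\log(\lambda y)}$, which proves (ii).

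\emph{Part (iii).} Take $K=\lceil\log_2n\rceil$. Choose layers of size $d=\lfloor n/(K+1)\rfloor$ and an arm $a$ as in \eqref{eq:layers}. Independent uniform perfect matchings between consecutive layers join their users into $d$ disjoint chains.

Independently for each chain, draw signs $u,v\in\{-1,1\}$ with mean zero and $E(uv)=\sigma\epsilon$, where $\epsilon=1/(2\sqrt K)$. The first user of the chain has $T(3+u)/2$ organic views. All remaining users, including any outside the layers, have $T$. An arm-$a$ user shares with the next user in its chain at rate $\lambda$, except that the last link has rate $\lambda(1+v)/2$. Assumption~\ref{a1} holds with $B=1$ and $b=2T$.

Each chain contributes to $n\theta(a)$ a constant, bounded multiples of $u$ and $v$, and the term $T\lambda^Kuv/4$. The prior standard deviation of $\tau$ is thus at most $Cn^{-1/2}$, while the two prior means differ by
\[
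\Delta=\frac{dT\lambda^K\epsilon}{4n}\ge c\,n^{-\log(1/\lambda)/\log2}(\log n)^{-3/2}.
\]
Because $\lambda>1/\sqrt2$, we have $n^{-1/2}=o(\Delta)$.

Say that a chain has class $l\in\{0,\ldots,K-1\}$ if its first user outside arm $a$ lies in $V_l$. Under \eqref{eq:layers}, the expected number of chains without a class is at most $d2^{-K}\le1/2$. So with probability at least $1/4$, every chain has a class.

Cut each chain of class $l$ after layer $l$, leaving a head and a tail. Let $U$ consist of $\bm Z$, the uncut chains, and the sets of heads and tails in each class. Its distribution does not depend on $\sigma$. Given $U$, the pairings of heads with tails are uniform and independent across classes. The cut links have rate zero in the experiment. On the event that every chain has a class, the distribution of the log is therefore determined by $U$, the signs $u$ on the heads and the signs $v$ on the tails.

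For a class with $m$ chains, the likelihood ratio of these signs, for $\sigma=1$ against $\sigma=0$, is
\[
\frac1{m!}\sum_{\varpi}\prod_{j=1}^m(1+\epsilon u_jv_{\varpi(j)})
=\sum_{j=0}^m\epsilon^j\binom mj^{-1}e_j(\bm u)e_j(\bm v).
\]
Here $\varpi$ ranges over permutations and $e_j$ is the $j$th elementary symmetric polynomial; see \citet{han} for related expansions. Under $\sigma=0$, the variables $e_j(\bm u)$ are orthogonal with $E\{e_j(\bm u)^2\}=\binom mj$, and $\bm v$ is an independent copy of $\bm u$. The second moment of the likelihood ratio is therefore $\sum_{j\le m}\epsilon^{2j}\le(1-\epsilon^2)^{-1}$.

Multiplying over the $K$ classes gives $1+\chi^2\le(1-\epsilon^2)^{-K}\le4/3$. Thus $\mathrm{TV}(U)\le1/2$ with probability at least $1/4$, and \eqref{eq:lecam} gives the lower bound $\Delta/16-Cn^{-1/2}$. \qed

\section{Proof of Theorem~\ref{t6}}

Condition on $\bm Z$ and the organic counts. Write $w_{ij}=w_{ij}(Z_i,Z_j)$ and $w_i=\sum_jw_{ij}$. Number the organic views of each user, and number the views on each edge in a uniformly random order. If the edge counts are $\bm y=(y_{ij})$, user $i$ has $M_i+\sum_jy_{ji}$ views. Multiplying the Poisson probabilities shows that each numbered forest with counts $\bm y$ has probability
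\[
\exp\Big(-\sum_iM_iw_i\Big)\prod_{i\ne j}\frac{x_{ij}^{\,y_{ij}}}{y_{ij}!},\qquad x_{ij}=w_{ij}e^{-w_j}.
\]
Given $\mathcal D$, the log is therefore uniform on a finite set of numbered forests, whatever the parameters.

The second claim is a Lehmann--Scheff\'e completeness argument. Let $g(\bm y)=E(\hat\tau-\hat\tau^{\spl}\mid\mathcal D)$, which is free of the parameters, and let $N(\bm y)$ be the number of numbered forests with counts $\bm y$. By Lemma~\ref{l:pair}, the two estimators have the same mean given $\bm Z$ and the organic counts. For all sufficiently small positive $(w_{ij})$, both are integrable, so
\[
\sum_{\bm y}g(\bm y)N(\bm y)\prod_{i\ne j}\frac{x_{ij}^{\,y_{ij}}}{y_{ij}!}=0,
\]
with absolute convergence. The map $(w_{ij})\mapsto(x_{ij})$ has identity derivative at the origin. The power series thus vanishes on an open set, and $g(\bm y)=0$ whenever $N(\bm y)>0$. Unbiasedness and the error bounds for $\hat\tau^{\edge}$ follow from the tower property and Jensen's inequality. \qed

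\end{document}
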